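# Sharp bounds for the de facto estimand in the causal model for reference-based imputation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the *de facto* (treatment policy) estimand in a longitudinal trial where outcomes are not recorded after treatment stops. White, Joseph and Best (2017) derived three reference-based imputation methods from a causal model for the maintained treatment effect. Their result requires a linear regression of post- on pre-discontinuation outcomes, with unidentified coefficients copied from one trial arm. We remove both requirements. For any outcome distributions with finite variances, any maintained effect and any mean-square bound on treatment effect heterogeneity, we find the exact set of possible values of the estimand and say when it is a single point. When the arms differ only by a shift, the worst-case bias of the usual formula is generally of first order in the heterogeneity, and we obtain the exact constant. Under a further sequential assumption, copy reference is the only additive carry-over rule that identifies the estimand for every discontinuation mechanism.

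## 1 Introduction

Participants who stop an investigational treatment are often lost to follow-up. The effect of assignment to treatment then depends on outcomes that nobody has observed. Following Little and Yau (1996), Carpenter et al. (2013) imputed these outcomes by borrowing from the control arm. Their reference-based imputation (RBI) methods include jump to reference (J2R), copy increments in reference (CIR) and copy reference (CR).

White, Joseph and Best (2017), henceforth WJB, showed that these methods are special cases of a causal model and gave a formula for the *de facto* estimand. The formula depends on a matrix $K_t$, which describes the maintained effect, and on a regression coefficient $\beta_t(t)$, which the data do not identify. WJB proposed copying $\beta_t(t)$ from one of the arms, which is exact when treatment effects are homogeneous. They left open which arm to use and how to assess departures from linearity.

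Later work has also specified the conditional law or mean of the missing outcomes. Nansereko et al. (2026) place a prior on the maintained effect and assume a common covariance matrix. Liu et al. (2024) allow nonlinear regressions, but assume that discontinuers have the conditional mean of controls with the same history. Burger et al. (2026) treat counts through a Gaussian copula. To our knowledge, it is not known what the causal model implies without such a specification.

Our aim is to answer that question. We give sharp bounds without linearity or a choice of $\beta_t(t)$, and also without WJB's ignorability assumption for partly treated outcomes. The WJB formula and the worst-case bias of each RBI method follow as consequences.

Several of our tools are established. Optimal transport has been used to bound functionals of potential outcomes by Ji et al. (2023) and others surveyed by Galichon and Henry (2026). Our first-order analysis uses the Helmholtz decomposition, whose link with transport is due to Brenier (1991). Related sensitivity expansions appear in Bartl et al. (2021) and Sauldubois and Touzi (2024). Our sequential assumption is bicausality, and our sequential quantile construction adapts those of Rüschendorf (1985) and Backhoff et al. (2017).

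Section 2 presents the model and results. Section 3 revisits WJB's simulation design, and Section 4 discusses limitations. Proofs are in the appendices.

## 2 Causal model and sharp bounds

### 2.1 Notation and simplifying assumptions

There are $T\ge2$ visits after baseline. Let $B$ be the baseline vector, and let $Y_s(t)$ be the outcome at visit $s$ if active treatment is taken for $t$ periods and control treatment thereafter. Outcomes are real-valued, all variances are finite, and future treatment does not affect earlier outcomes. Write $Y(t)$ for the whole trajectory, including baseline, and
$$X=(Y_1(T),\dots,Y_T(T))',\qquad W=(Y_1(0),\dots,Y_T(0))'.$$
Histories include baseline, so $X_{\le t}=(B,X_1,\dots,X_t)$, and similarly for $W_{\le t}$.

Let $D\in\{0,\dots,T\}$ be the last visit on treatment under assignment to the active arm, and put $\alpha_t=P(D=t)$. The randomised arm is independent of all these quantities. Participants are observed up to discontinuation and not afterwards.

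A tilde denotes centring, as in $\tilde X=X-E[X]$, and $e_t$ is the $t$th unit vector in $\mathbb R^T$. We put
$$\delta=E[X-W],\qquad U=X-W-\delta .$$

### 2.2 Estimand

The *de facto* estimand is $\theta=E[Y_T(D)-W_T]$. Its *identified set* consists of the values it takes over all joint laws of potential outcomes and discontinuation times that satisfy the stated assumptions and reproduce the law of the observed data.

### 2.3 Assumptions

#### 2.3.1 The causal model

We keep WJB's numbering.

**Assumption 1.** Control-arm outcomes are missing at random.

**Assumption 2.** For each $t$, $p_t=P(D=t\mid B,X)$ is a function of $X_{\le t}$.

In each arm we also take the probability of completion, given the full trajectory, to be positive. The laws of $(B,W)$ and $(B,X,D)$ are then identified.

**Assumption 3.** The regression of $Y_{>t}(t)$ on $X_{\le t}$ is linear, with coefficient $\beta_t(t)$.

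**Assumption 4.** $P(D=t\mid Y(t))=p_t$.

**Assumption 5.** $E[Y_{>t}(t)-Y_{>t}(0)]=K_tE[X_{\le t}-W_{\le t}]$ for a specified matrix $K_t$.

For $0<t<T$, let $\kappa_t\in\mathbb R^T$ contain the post-baseline entries of the last row of $K_t$, padded with zeros. Put $\kappa_0=0$ and $\kappa_T=e_T$. For $0<t<T$, J2R has $\kappa_t=0$ and CIR has $\kappa_t=e_t$, while CR takes $\kappa_t$ from the regression of $W_T$ on $W_{\le t}$.

We treat three cases together, each with its own selection weights $g_t$.

| Case | Assumptions | $g_t$ |
|---|---|---|
| (a) | 1, 2, 5 | $1(D=t)$ |
| (b) | 1, 2, 4, 5 | $p_t$ |
| (c) | 1–5, with $(B,X)$ and $(B,W)$ non-singular normal | affine least-squares projection of $1(D=t)$ on $(B,X)$ |

Case (c) is the RBI working model with $\beta_t(t)$ left free. In every case $E[g_t]=\alpha_t$ and $\sum_tg_t=1$. In case (c), $g_t$ involves only $X_{\le t}$, because the residuals of later outcomes on $X_{\le t}$ are independent of $p_t$.

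#### 2.3.2 Treatment effect heterogeneity

Define $\varepsilon_t$ by
$$Y_T(t)-W_T=\kappa_t'(X-W)+\varepsilon_t. \tag{1}$$
Then $\varepsilon_0=\varepsilon_T=0$, and Assumption 5 gives $E[\varepsilon_t]=0$. For a fixed positive semidefinite matrix $A$, we consider the bounds
$$E[U'AU]\le\gamma^2,\qquad \operatorname{sd}(\varepsilon_t)\le\eta_t\quad(0<t<T). \tag{2}$$

The parameter $\gamma$ limits variation in the effect of continued treatment. If $A=e_Te_T'$, it bounds the standard deviation of that effect at the final visit. The parameter $\eta_t$ limits individual departures from the carry-over rule. Under J2R, $\eta_t=0$ says that each discontinuer ends with exactly their own untreated outcome. We allow $\gamma$ and $\eta_t$ to be infinite, so (2) need not add any assumption.

### 2.4 The identified set

In each case,
$$E[1(D=t)Y_T(t)]=E[g_tY_T(t)].$$
This is immediate in case (a) and follows from Assumption 4 in case (b). In case (c), we first replace $1(D=t)$ by $p_t$, then replace $Y_T(t)$ by its affine regression on $X_{\le t}$, and then use the projection property of $g_t$.

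Since $\sum_tg_t=1$, we have $\theta=\sum_tE[g_t\{Y_T(t)-W_T\}]$. Substituting (1) gives
$$\theta=\theta_*+E[q'U]+\sum_{0<t<T}\operatorname{cov}(g_t,\varepsilon_t), \tag{3}$$
where
$$\theta_*=\sum_t\alpha_t\kappa_t'\delta,\qquad q=\sum_tg_t\kappa_t .$$

A *coupling* is a joint law of $(B,X,W)$ with the identified margins. In case (a) it also includes $D$. Let $\Pi$ be the set of couplings. For a square-integrable function $V$ of the active-arm variables, define the maximal covariance
$$M(V)=\max_{\pi\in\Pi}E_\pi[V'\tilde W].$$
Put $\tau=\operatorname{tr}[A\{\operatorname{var}(X)+\operatorname{var}(W)\}]$ and $\gamma_0^2=\tau-2M(A\tilde X)$. Then $\gamma_0$ is the least heterogeneity compatible with the data (compare Heckman et al., 1997). Finally, let
$$S_\pm(\gamma)=\inf_{\lambda\ge0}\Big\{\lambda(\gamma^2-\tau)\pm E[q'\tilde X]+M(2\lambda A\tilde X\mp q)\Big\} \tag{4}$$
and $R=\sum_{0<t<T}\eta_t\operatorname{sd}(g_t)$. We take $\lambda=0$ when $\gamma=\infty$, and use the convention $\infty\cdot0=0$.

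**Theorem 1.** *In each of cases (a), (b) and (c), the identified set under (2) is empty if $\gamma<\gamma_0$. Otherwise it is exactly*
$$[\theta_-,\theta_+]=[\,\theta_*-S_-(\gamma)-R,\ \ \theta_*+S_+(\gamma)+R\,], \tag{5}$$
*read as the whole line if $R=\infty$. If $\gamma>\gamma_0$, this set is a single point if and only if $R=0$ and*
$$\operatorname{tr}\{\operatorname{var}(q\mid B)\operatorname{var}(W\mid B)\}=0\quad\text{almost surely}.$$

Thus, when $\operatorname{var}(W\mid B)$ is non-singular, point identification requires $q$ to be a function of baseline. The case $R=\infty$ shows that Assumptions 1–5 alone can leave $\theta$ completely unrestricted.

The function $M$ is explicit in two important settings. Write $Q$ for a conditional quantile function. If $V=ve_T$ for a scalar $v$, then
$$M(V)=E\int_0^1Q_{v\mid B}(u)\,Q_{\tilde W_T\mid B}(u)\,du. \tag{6}$$
This covers J2R with $A=e_Te_T'$, for arbitrary outcome distributions. In case (a) with $\gamma=\infty$ and $R=0$, it yields trimming bounds of the type given by Horowitz and Manski (1995) and Lee (2009).

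In case (c), every $V$ in (4) equals $GX$ plus an affine function of $B$, for some matrix $G$. With $\Omega_X=\operatorname{var}(X\mid B)$ and $\Omega_W=\operatorname{var}(W\mid B)$,
$$M(V)=E[E(V\mid B)'E(\tilde W\mid B)]+\big\|\Omega_W^{1/2}G\,\Omega_X^{1/2}\big\|_*, \tag{7}$$
where $\|\cdot\|_*$ is the sum of the singular values (compare Olkin and Pukelsheim, 1982). This covers every $K_t$ and every $A$.

### 2.5 Comparison with reference-based imputation

#### 2.5.1 The WJB formula

Since $\sum_tg_t=1$, equation (3) can also be written
$$\theta=\theta_*+\sum_{t<T}\operatorname{cov}\{g_t,\,Y_T(t)-X_T\}.$$
In case (c), let $c_t=\operatorname{cov}\{X_{\le t},1(D=t)\}$, and let $\bar\beta_t(s)$ be the row of coefficients in the regression of $Y_T(s)$ on $Y_{\le t}(s)$. Then
$$\theta=\theta_*+\sum_{t<T}\{\bar\beta_t(t)-\bar\beta_t(T)\}c_t,$$
which is equation (8) of WJB. The RBI methods replace $\bar\beta_t(t)$ by $\bar\beta_t(0)$ or $\bar\beta_t(T)$. Theorem 1 gives the exact range of this formula, and applies also when linearity fails. A method with large-sample limit $\theta^\dagger$ has worst-case absolute bias exactly
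$$\max(\theta_+-\theta^\dagger,\ \theta^\dagger-\theta_-).$$

This leads to an optimal choice of coefficient.

**Corollary 1.** *Suppose that $\gamma=\infty$, $R<\infty$, and $W$ is symmetric about its mean given $B$. The worst-case bias is minimised by imputing, for participants with $D=t$, the value*
$$E[W_T\mid B]+\kappa_t'\{X-E[W\mid B]\}.$$

The minimax post-baseline slopes are therefore those of $K_t$ itself. For CR this is the control-arm choice. For J2R it means imputing from baseline alone, which is in general neither of the two RBI choices.

#### 2.5.2 Arms that differ only by a shift

Suppose now that
$$(B,X-\delta)\ \text{has the same law as}\ (B,W). \tag{8}$$
For normal outcomes this is the common covariance model, in which the two RBI choices agree and have limit $\theta_*$. The data are then compatible with $\gamma=0$, but they do not imply it.

For positive definite $A$, define
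$$C^2=\inf_\varphi E\big[(q-\nabla\varphi)'A^{-1}(q-\nabla\varphi)\big].$$
Here $\varphi$ ranges over smooth compactly supported functions of $(B,X)$, and the gradient is taken in $X$.

**Theorem 2.** *In case (b) or (c), suppose that (8) holds and $A$ is positive definite. Then*
$$\lim_{\gamma\downarrow0}S_+(\gamma)/\gamma=\lim_{\gamma\downarrow0}S_-(\gamma)/\gamma=C.$$
*If $X$ has a positive continuous density on $\mathbb R^T$ given $B$, then $C>0$ for every choice of the $K_t$, unless $g_T$ is a function of $B$ alone.*

The limit needs no smoothness of the outcome law or of the discontinuation mechanism. It shows that the worst-case bias of $\theta_*$ is $R+C\gamma+o(\gamma)$, even when the covariance matrices are exactly equal.

### 2.6 A sequential assumption

The bounds can be narrowed by restricting how the two trajectories are linked over time.

**Assumption 6.** For each $t$, $X\perp W_{\le t}\mid X_{\le t}$ and $W\perp X_{\le t}\mid W_{\le t}$.

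This holds if $X_t$ and $W_t$ are each functions of their own history and of a disturbance at visit $t$, where the disturbances are independent across visits and of $B$. It can fail when there are persistent latent characteristics.

Let $\Pi_{\rm seq}$ be the set of couplings satisfying Assumption 6. For a function $a$ of $(B,X)$, write
$$d_sa=E[a\mid X_{\le s}]-E[a\mid X_{\le s-1}].$$
For a function of $(B,W)$, define $d_s$ in the same way using the history of $W$.

**Theorem 3.** *Consider case (b) with Assumption 6, and define $M$, $\gamma_0$ and $S_\pm$ using $\Pi_{\rm seq}$.*

*(i) The identified set is empty if $\gamma<\gamma_0$ and is (5) otherwise. For $\gamma>\gamma_0$, it is a single point if and only if $R=0$ and, almost surely for every $s$,*
$$\operatorname{tr}\{E[d_sq\,(d_sq)'\mid B]\;E[d_sW\,(d_sW)'\mid B]\}=0.$$

*(ii) Suppose that $W=E[W\mid B]+L\xi$, where $L$ is a fixed unit lower triangular matrix with columns $\ell_s$, and $\xi_1,\dots,\xi_T$ are independent given $B$. This includes the normal model. Then, with $H_s=E[\ell_s'V\mid X_{\le s}]$,*
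$$M(V)=E[V'E(\tilde W\mid B)]+\sum_{s=1}^TE\int_0^1Q_{H_s\mid X_{\le s-1}}(u)\,Q_{\xi_s\mid B}(u)\,du.$$

*(iii) In the setting of (ii), suppose also that (8) holds, $A$ is positive definite, and each $p_t$ is Lipschitz in $X$ uniformly in $B$. Then $S_\pm(\gamma)=O(\gamma^2)$.*

We next ask which carry-over rules remain identified under unlimited heterogeneity. We allow nonlinear rules, replacing Assumption 5 and (2) by
$$Y_T(t)-W_T=f_t(X_{\le t})-f_t(W_{\le t}),\qquad 0<t<T, \tag{9}$$
where each $f_t$ is specified and square integrable in both arms. Let $m_t(y)=E[W_T\mid W_{\le t}=y]$, so that $m_T(y)=y_T$.

**Theorem 4.** *Suppose that Assumptions 1, 2, 4 and 6 and equation (9) hold, and that each $X_s$ is almost surely non-degenerate given $X_{\le s-1}$. Then $\theta$ is identified for every discontinuation mechanism if and only if, for each $0<t<T$,*
$$f_t(W_{\le t})-m_t(W_{\le t})\ \text{is almost surely a function of }B\text{ alone}.$$
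*If $f_t=m_t$, then $\theta=E[m_D(X_{\le D})]-E[W_T]$.*

The last expression is nonparametric CR. It corresponds to the conditional mean assumption of Liu et al. (2024), who use the name J2R for it. The linear J2R and CIR rules have this robustness only when they happen to coincide with CR.

### 2.7 Implementation

In case (c), the bounds depend only on the means and covariance matrices of the two arms and on the $\alpha_t$ and $c_t$. No model for discontinuation is needed. Equations (4) and (7) leave a convex minimisation over the scalar $\lambda$.

For $\gamma>\gamma_0$ and finite $\eta_t$, plug-in endpoints are $\sqrt n$-consistent whenever these inputs are. To see this, take $\gamma<\infty$ and let $c=\max_\Pi|E[q'U]|$. The objective in (4) is at most $c$ at $\lambda=0$, and is at least $\lambda(\gamma^2-\gamma_0^2)-c$ everywhere. So $\lambda$ may be confined to a compact interval, locally uniformly in the inputs. By (7), the endpoints are then locally Lipschitz in the inputs. For $\gamma=\infty$ this is immediate.

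A tipping point analysis increases $\gamma$ or the $\eta_t$, for fixed $K_t$, until (5) contains zero.

## 3 Example

We use WJB's simulation design with heterogeneous effects and outcome-dependent discontinuation. Here $T=2$, and $(B,W_1,W_2)$ is normal and first-order autoregressive, with standard deviation 3 and correlation 0.5. The treated outcomes are $X=W+(1,2)'+u(1,1)'$, with independent $u\sim N(0,2.5^2)$. Discontinuation occurs only after visit 1, with probability $\operatorname{expit}(\tilde X_1)$.

Take case (c) with J2R, $\eta_1=0$ and $A=e_2e_2'$. Stein's identity gives $g_2=\tfrac12-\omega\tilde X_1$, where numerical integration gives $\omega=E[\operatorname{expit}'(\tilde X_1)]=0.09304$. Given $B$, the variances of $X_1$, $X_2$ and $W_2$ are 13, 14.6875 and 8.4375, and $\operatorname{cov}(X_1,X_2\mid B)=9.625$. Equation (3) becomes
$$\theta=1-\omega\{9.625-E\operatorname{cov}(X_1,W_2\mid B)\}.$$

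Regard the residuals on $B$ as vectors in $L^2$. The angle $\phi$ between $X_1$ and $X_2$ has cosine 0.6966. The bound (2) restricts the angle between $X_2$ and $W_2$ to at most $\psi$, where
$$\cos\psi=\max\{-1,\ (23.125-\gamma^2)/22.264\}.$$
The angle between $X_1$ and $W_2$ therefore ranges from $\max(\phi-\psi,0)$ to $\min(\phi+\psi,\pi)$. Each value is attained by a residual for $W_2$ in the plane spanned by the other two.

| $\gamma$ | $\gamma_0=0.93$ | 1.5 | 2.0 | 2.5 | 3.0 | $\infty$ |
|---|---|---|---|---|---|---|
| $\theta_-$ | 0.783 | 0.498 | 0.330 | 0.163 | −0.005 | −0.870 |
| $\theta_+$ | 0.783 | 0.984 | 1.045 | 1.075 | 1.079 | 1.079 |

WJB report J2R estimates of 0.71 with the control covariance and 1.00 with the active covariance. Suppose that in this design each discontinuer returns exactly to their untreated outcome. The true value is then $1-6.25\,\omega=0.42$, so the two RBI analyses do not bracket it. The interval at the true $\gamma=2.5$ contains it and still establishes a positive effect. The tipping point is $\gamma=2.98$.

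## 4 Discussion

We have determined what the causal model for RBI implies when the regression of post- on pre-discontinuation outcomes is left unspecified. The choice of $\beta_t(t)$ is replaced by statements about heterogeneity on the outcome scale. The data can refute $\gamma<\gamma_0$ but cannot supply an upper limit, so plausible ranges for $\gamma$ and the $\eta_t$ should be specified in advance alongside $K_t$.

Comparing the two RBI covariance choices is not an adequate sensitivity analysis. They may both err in the same direction, as in Section 3. They may also agree exactly and share a first-order bias, as in Theorem 2.

Our results concern identification. Beyond Section 2.7, we have not developed sampling theory for the endpoints. In cases (a) and (b) without further structure, $M$ is a multivariate transport problem that must be solved numerically. For outcomes with a restricted range, the bounds remain valid but need not be sharp. Assumptions 1 and 2 are retained throughout, and rescue medication is not covered.

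## Appendix A: Proof of Theorem 1 and Corollary 1

**Lemma 1.** *The sets $\Pi$ and $\Pi_{\rm seq}$ are non-empty, convex and weakly compact. If $a$ and $b$ are square-integrable functions of the active-arm and control-arm variables respectively, then $\pi\mapsto E_\pi[a'b]$ is continuous on them.*

*Proof.* Both sets contain the coupling $\pi_0$ under which the arms are independent given $B$. Fixed margins make $\Pi$ convex, tight and closed. Continuity holds for bounded continuous $a$ and $b$. It extends by approximation in $L^2$ of the margins, which is uniform in $\pi$ by the Cauchy–Schwarz inequality.

Assumption 6 is equivalent to
$$E_\pi\big[h(W_{\le t})\{k(B,X)-E[k\mid X_{\le t}]\}\big]=0 \tag{10}$$
for all $t$ and all bounded measurable $h,k$, together with the same equations with $X$ and $W$ exchanged. These constraints are linear and continuous in $\pi$. ∎

**Lemma 2.** *Let $a$ and $b$ be as in Lemma 1, with $\operatorname{var}(a\mid B)$ bounded. Then $E_\pi[a'b]$ is constant on $\Pi_{\rm seq}$ if and only if, almost surely for every $s$,*
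$$\operatorname{tr}\{E[d_sa\,(d_sa)'\mid B]\,E[d_sb\,(d_sb)'\mid B]\}=0.$$
*It is constant on $\Pi$ if and only if $\operatorname{tr}\{\operatorname{var}(a\mid B)\operatorname{var}(b\mid B)\}=0$ almost surely.*

*Proof.* Under Assumption 6, $d_sa$ and $d_sb$ are martingale differences for the joint history. Hence
$$E_\pi[a'b]=E[E(a\mid B)'E(b\mid B)]+\sum_sE_\pi[(d_sa)'d_sb]. \tag{11}$$
If the trace vanishes, the two positive semidefinite matrices have orthogonal ranges. The vectors $d_sa$ and $d_sb$ lie in these ranges almost surely, so every term in the sum is zero.

Conversely, fix $s$. Take bounded $u(X_{\le s})$ and $v(W_{\le s})$ with
$$E[u\mid X_{\le s-1}]=E[v\mid W_{\le s-1}]=0.$$
For small $\zeta>0$, the density $1+\zeta uv$ with respect to $\pi_0$ defines a coupling. It adds to the left side of (10) the term
$$\zeta\,E\big[E(vh\mid B)\,E(u\{k-E[k\mid X_{\le t}]\}\mid B)\big].$$
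The first inner factor vanishes when $t<s$, and the second when $t\ge s$. By symmetry, the coupling lies in $\Pi_{\rm seq}$. Constancy therefore gives
$$E[E(u\,d_sa\mid B)'E(v\,d_sb\mid B)]=0.$$

Using conditionally centred truncations, let $u$ tend in $L^2$ to the $i$th coordinate of $d_sa$. Then let $v$ tend to the $i$th coordinate of $d_sb$. Both limits are justified by conditional Cauchy–Schwarz and the bound on $\operatorname{var}(a\mid B)$. Summing over $i$ shows that the non-negative trace has mean zero.

The statement for $\Pi$ follows from the same argument with one step, in which all post-baseline variables are revealed together. ∎

**Proof of Theorem 1.** Call a coupling *feasible* if $E_\pi[U'AU]\le\gamma^2$. We have
$$E_\pi[U'AU]=\tau-2E_\pi[(A\tilde X)'\tilde W],$$
so feasible couplings exist exactly when $\gamma\ge\gamma_0$.

By Lemma 1, the set $\mathcal R$ of pairs $(x,y)=(E_\pi[q'U],E_\pi[U'AU])$ is compact and convex. For finite $\gamma\ge\gamma_0$, the minimax theorem (Sion, 1958) gives
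$$\max_{\mathcal R,\ y\le\gamma^2}(\pm x)=\max_{\mathcal R}\inf_{\lambda\ge0}\{\pm x+\lambda(\gamma^2-y)\}=\inf_{\lambda\ge0}\max_{\mathcal R}\{\pm x+\lambda(\gamma^2-y)\}.$$
Substituting $U=\tilde X-\tilde W$ turns the right side into (4). The case $\gamma=\infty$ is immediate. Thus $E_\pi[q'U]$ ranges over exactly $[-S_-,S_+]$ as $\pi$ ranges over feasible couplings.

Every model satisfying the assumptions induces a feasible coupling. It also satisfies $|\operatorname{cov}(g_t,\varepsilon_t)|\le\eta_t\operatorname{sd}(g_t)$. By (3), its estimand lies in (5).

For the converse, take any feasible coupling and construct a model as follows.

1. In case (c), replace the coupling by the normal law with the same first two moments. This preserves the margins and $E[U'AU]$. It also preserves $E[q'U]$, because $q$ is affine.
2. In cases (b) and (c), draw $D$ given $(B,X,W)$ with probabilities $p_t$.
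3. For $0<t<T$, choose finite $r_t$ with $|r_t|\le\eta_t$. Put $\varepsilon_t=r_t(g_t-\alpha_t)/\operatorname{sd}(g_t)$, or $\varepsilon_t=0$ if $g_t$ is constant.
4. For $0<t<T$, put $Y_{\le t}(t)=X_{\le t}$ and $Y_{>t}(t)=W_{>t}+K_t(X_{\le t}-W_{\le t})$, and add $\varepsilon_t$ to the last coordinate.
5. Draw the control-arm discontinuation time from its identified law given $(B,W)$, and randomise the arm independently.

This model reproduces the observed data and satisfies Assumptions 1, 2 and 5 and the bounds (2). In cases (b) and (c), $Y(t)$ is a function of $(B,X,W)$ and determines $p_t$. Hence $P(D=t\mid Y(t))=p_t$, which is Assumption 4. In case (c), all potential outcomes are jointly normal, so Assumption 3 holds too. By (3), the estimand is
$$\theta_*+E_\pi[q'U]+\sum_tr_t\operatorname{sd}(g_t),$$
which takes every value in (5).

Finally, let $\gamma>\gamma_0$. Mixing a coupling that attains $\gamma_0$ with a sufficiently small proportion of any other coupling preserves feasibility. So the affine function $E_\pi[q'U]$ is constant on the feasible couplings exactly when it is constant on $\Pi$. Apply Lemma 2 with $a=q$ and $b=W$. Its boundedness condition holds because $q$ is bounded in cases (a) and (b), and has constant conditional variance in case (c). ∎

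**Proof of (6) and (7).** The rearrangement inequality, applied given $B$, gives the upper bound in (6). It is attained by making $W_T$ comonotone with $v$ given $B$, and drawing the rest of $W$ from its law given $(B,W_T)$.

For (7), the residuals of $X$ and $W$ on $B$ have cross-covariance $\Omega_X^{1/2}\Gamma\Omega_W^{1/2}$, where $\Gamma$ has operator norm at most one. Every such $\Gamma$ arises from a normal coupling. The residuals contribute $\operatorname{tr}(\Omega_W^{1/2}G\Omega_X^{1/2}\Gamma)$, whose maximum is the stated norm. ∎

**Proof of Corollary 1.** We have
$$\theta_*+E[q'U]=E[q'\{X-E(W\mid B)\}]-E[q'\{W-E(W\mid B)\}].$$
Reflecting $W$ about $E[W\mid B]$ maps $\Pi$ to itself and reverses the sign of the second term. The first term is therefore the midpoint of (5), which minimises the worst-case bias. By the definition of $g_t$, it equals $E[\kappa_D'\{X-E(W\mid B)\}]$ in all three cases. This is the treatment effect obtained from the stated imputation. ∎

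## Appendix B: Proof of Theorem 2

By Appendix A, $S_\pm(\gamma)$ is the maximum of $\pm E_\pi[q'U]$ over feasible couplings.

*Upper bound.* Fix a test function $\varphi$. By (8), $E[\varphi(B,W+\delta)]=E[\varphi(B,X)]$. Since $W+\delta=X-U$, Taylor's theorem gives $|E[\nabla\varphi'U]|\le c_\varphi\gamma^2$ for all feasible couplings, where $c_\varphi$ depends only on $\varphi$ and $A$. Hence
$$|E[q'U]|\le\gamma\,\{E[(q-\nabla\varphi)'A^{-1}(q-\nabla\varphi)]\}^{1/2}+c_\varphi\gamma^2.$$
It follows that $\limsup S_\pm(\gamma)/\gamma\le C$.

*Lower bound.* If $C=0$, use the coupling with $U=0$. Otherwise, let $h$ be the projection of $q$ on the closure of the gradients, in the inner product defining $C$. Put $v=A^{-1}(q-h)$. Then
$$E[v'\nabla\varphi]=0\ \text{ for all }\varphi,\qquad E[q'v]=E[v'Av]=C^2.$$

We use the stationary case of the superposition principle (Ambrosio et al., 2008, Theorem 8.2.1):

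> Let $P$ be a probability measure on a Euclidean space, and let $w\in L^2(P)$ be a Borel vector field with $\int w'\nabla\varphi\,dP=0$ for every smooth compactly supported $\varphi$. Then there is a process $(Z^r)_{0\le r\le1}$ with absolutely continuous paths such that $Z^r\sim P$ for every $r$ and $Z^r=Z^0+\int_0^rw(Z^u)\,du$.

Apply this to the law of $(B,X)$ with $w=(0,-v)$. The baseline component is constant along paths, so $Z^r=(B,X^r)$. By (8), setting $X=X^0$ and $W=X^r-\delta$ defines a coupling, with
$$U=\int_0^rv(Z^u)\,du.$$
Jensen's inequality gives $E[U'AU]\le r^2C^2$.

Also $v(Z^u)\to v(Z^0)$ in $L^2$ as $u\downarrow0$. For bounded continuous $v$ this follows from path continuity. It extends to $v\in L^2(P)$ because every $Z^u$ has law $P$. Thus $E[q'U]=rC^2+o(r)$. Taking $r=\gamma/C$ gives $S_+(\gamma)\ge C\gamma+o(\gamma)$. The field $(0,v)$ gives the same bound for $S_-$.

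*Positivity.* If $C=0$, then $q$ is an $L^2$ limit of gradients. Along a subsequence, convergence holds in the conditional $L^2$ space for almost every value of $B$. It then holds in $L^2_{\rm loc}(\mathbb R^T)$, because the conditional density is positive and continuous. Therefore $\partial_jq_T=\partial_Tq_j$ as distributions, for every $j$.

No $g_t$ with $t<T$ depends on $X_T$, and nor does $g_T=1-\sum_{t<T}g_t$. So $\partial_Tq_j=0$. Since $q_T=g_T$, all derivatives of $g_T$ in $X$ vanish, and $g_T$ is a function of $B$. ∎

## Appendix C: Proof of Theorems 3 and 4

**Proof of Theorem 3.** (i) Assumption 6 restricts only the coupling, and the construction for case (b) in Appendix A leaves the coupling unchanged. That proof therefore applies to $\Pi_{\rm seq}$, by Lemmas 1 and 2.

(ii) The variables $W_{\le s}$ and $(B,\xi_1,\dots,\xi_s)$ determine each other. Assumption 6 therefore gives $E[\ell_s'V\xi_s]=E[H_s\xi_s]$. Given the joint history to visit $s-1$, $H_s$ has its conditional law given $X_{\le s-1}$, and $\xi_s$ has its conditional law given $B$. The rearrangement inequality gives the upper bound.

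To attain it, take independent uniform variables $o_1,\dots,o_T$, independent of $(B,X)$. Let $F_s$ be the distribution function of $H_s$ given $X_{\le s-1}$, and put
$$\nu_s=F_s(H_s-)+o_s\{F_s(H_s)-F_s(H_s-)\},\qquad \xi_s=Q_{\xi_s\mid B}(\nu_s).$$
Each $\nu_s$ is uniform and independent of $(X_{\le s-1},o_1,\dots,o_{s-1})$, which determines the earlier $\nu$'s. Hence $W=E[W\mid B]+L\xi$ has the right law given $B$, and $W\perp X_{\le t}\mid W_{\le t}$.

Also, $W_{\le t}$ is a function of $X_{\le t}$ and the auxiliary uniforms, so $X\perp W_{\le t}\mid X_{\le t}$. Finally, $H_s=Q_{H_s\mid X_{\le s-1}}(\nu_s)$ almost surely, so every rearrangement inequality is an equality.

(iii) By (8), $X-\delta=E[W\mid B]+Lz$, where $(B,z)$ has the law of $(B,\xi)$. Thus $U=L(z-\xi)$. Taking $V=q$ in the definition of $H_s$, we get
$$E[q'U]=\sum_sE[H_s(z_s-\xi_s)].$$
The coordinates of $z$ are independent given $B$, so each $H_s$ is Lipschitz in $z_s$, with a common constant $\Lambda$.

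Let $\Phi_s$ be the antiderivative of $H_s$ in $z_s$ that vanishes at zero, holding $X_{\le s-1}$ fixed. Given the joint past, $z_s$ and $\xi_s$ have the same law, so $E[\Phi_s(\xi_s)-\Phi_s(z_s)]=0$. Taylor's theorem gives
$$|E[H_s(z_s-\xi_s)]|\le\tfrac12\Lambda E[(z_s-\xi_s)^2].$$
Since $L$ and $A$ are invertible, the sum over $s$ is at most a constant times $E[U'AU]\le\gamma^2$. ∎

**Proof of Theorem 4.** Put $f_0=m_0$ and $f_T=m_T$. By Assumption 4,
$$\theta=\sum_tE[p_tf_t(X_{\le t})]-\sum_tE[p_tf_t(W_{\le t})].$$
Every coupling in $\Pi_{\rm seq}$ extends to a model satisfying the assumptions, by the construction in Appendix A with $Y_T(t)$ defined by (9). So $\theta$ is identified exactly when the second sum is constant on $\Pi_{\rm seq}$.

Suppose that each $f_t(W_{\le t})-m_t(W_{\le t})$ is a function of $B$, and fix $s\ge1$. For $t<s$ we have $d_sp_t=0$. For $t\ge s$ we have $d_sf_t(W_{\le t})=d_sW_T$. Hence
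$$\sum_td_sp_t\;d_sf_t(W_{\le t})=d_sW_T\sum_td_sp_t=0.$$
By (11), the second sum equals $\sum_tE[E(p_t\mid B)E\{f_t(W_{\le t})\mid B\}]$ under every sequential coupling. When $f_t=m_t$ this is $E[W_T]$, which gives the stated formula.

Conversely, fix $1\le s\le t<T$. Let discontinuation occur only after visit $t$, with probability $h=\operatorname{expit}(X_s)$. The second sum is then
$$E[W_T]+E[h\{f_t(W_{\le t})-W_T\}].$$
Non-degeneracy of $X_s$ gives $E[(d_sh)^2\mid B]>0$ almost surely. If $\theta$ is identified, Lemma 2 therefore forces $d_s\{f_t(W_{\le t})-W_T\}=0$. Summing over $s=1,\dots,t$ shows that $f_t(W_{\le t})-m_t(W_{\le t})$ is a function of $B$. ∎
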